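# Generalized Survival Probability Beyond Full Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized survival probability weights each level by the $q$-th power of its overlap with the initial state. Its analytical expression was known only for full random matrices, whose eigenvalues and eigenstates are independent. We prove an expression for $H_0+\lambda W$, where $W$ is a GOE matrix and $H_0$ has any regular spectrum. After a running average in time, it holds with vanishing relative error from the initial decay to saturation. It follows from a bound $D^\epsilon$ on the relative entropy between all $D$ components of the initial state and independent Gaussians. For $q\le2$, we also determine the generalized local density of states of an arbitrary Hamiltonian under a very weak GOE perturbation.

## I. Introduction

A system prepared in $|\Psi(0)\rangle$ returns to that state at time $t$ with probability

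$$SP(t)=\Big|\sum_{\alpha=1}^D|C_\alpha|^2e^{-iE_\alpha t}\Big|^2,\qquad C_\alpha=\langle\alpha|\Psi(0)\rangle, \tag{1}$$

where $E_\alpha$ and $|\alpha\rangle$ are the eigenvalues and eigenstates of the Hamiltonian. The early decay is fixed by the local density of states (LDoS). In chaotic systems, $SP(t)$ later falls below its saturation value, forming the correlation hole, and then climbs back along a ramp [1,2].

Zarate-Herrada, Santos and Torres-Herrera [3] replaced the power 2 in Eq. (1) by $q$. For the Gaussian orthogonal ensemble (GOE) with spectral width $\sigma$, their result reads, at large $D$,

$$\mathbb E\,SP_q(t)\simeq\frac{\mathcal J_1^2(2\sigma t)}{(\sigma t)^2}+\frac1D\Big\{K_q-b_2\Big(\frac{\sigma t}{2D}\Big)\Big\},\qquad K_q=\frac{\sqrt\pi\,\Gamma(q+\frac12)}{\Gamma(\frac{q+1}2)^2}. \tag{2}$$

Here $\mathcal J_1$ is a Bessel function and $b_2$ is the two-level form factor. For a disordered spin chain, they found numerically that the width $\sigma_q$ of the generalized LDoS depends on $q$. Away from the chaotic regime, so does the exponent $\gamma_q$ of the power-law decay.

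Equation (2) uses the independence of eigenvalues and eigenstates, which is lost once the Hamiltonian has structure. For $q=2$, formulas with a structured LDoS have been obtained by postulating independent components under a smooth envelope [4], for the Rosenzweig–Porter model [5], and for a doorway state [6]. Rigorous work covers a fixed number of bulk components [7,8], resolvents for arbitrary $H_0$ [9], echoes at leading order [10], and the form factor of Wigner matrices up to intermediate times [11]. The joint law of all components is known when $H_0$ has rank one [12]. To our knowledge, none of these controls the hole for an extensive $H_0$. The difficulty is that correlations of order $1/D$ between components could change its depth.

In this work, we control all components at once, conditionally on the whole spectrum (Theorem 1). This gives the evolution of $SP_q$ on all time scales (Theorem 2), together with $\sigma_q$ and examples with $q$-dependent $\gamma_q$. We then treat arbitrary Hamiltonians, including the spin chain, under a weak GOE perturbation (Theorem 3).

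## II. Models

### A. Deformed Gaussian orthogonal ensemble

We consider

$$H=H_0+\lambda W, \tag{3}$$

as in Refs. [13,14]. The real symmetric matrix $H_0$ is deterministic, with eigenvalues $e_j$. The GOE matrix $W$ has $\mathbb E W_{jk}^2=(1+\delta_{jk})/D$. In Secs. III and IV, $\lambda$ is fixed and the initial state is any eigenstate of $H_0$, whose eigenvalue we label $e_1$. In those sections we assume regularity:

**(R)** Once ordered, the $e_j$ lie within $O(D^{-c})$ of the quantiles of a fixed compactly supported probability measure $\nu$. Moreover, $\inf_x\int\lambda^2(e-x)^{-2}d\nu(e)>1$, where $x$ ranges over the smallest interval containing the support of $\nu$.

The inequality holds for $H_0=0$, and for uniform or semicircular $\nu$ at every $\lambda>0$. It holds for any $\nu$ when $\lambda$ exceeds the length of that interval.

Let $m(z)$ be the solution with $\operatorname{Im}m>0$ of Pastur's equation, $m=D^{-1}\sum_j(e_j-z-\lambda^2m)^{-1}$. Its boundary values define the density of states $\rho$ and, on the support of $\rho$, two more functions:

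$$\rho(E)=\frac{\operatorname{Im}m(E)}{\pi},\qquad r(E)=\operatorname{Re}m(E),\qquad v(E)=\frac{\lambda^2}{|E-e_1+\lambda^2m(E)|^2}. \tag{4}$$

In proofs that use (R), we rescale to $\lambda=1$. We write $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$, and $c,C$ denote positive constants independent of $D$.

**Lemma 1.** *For large $D$, the support of $\rho$ is an interval $[E_-,E_+]$. On it, $v$ and $\rho^2/[(E-E_-)(E_+-E)]$ lie between $c$ and $C$. These two functions and $r$ have derivatives of each order bounded uniformly in $D$. For $\lambda=1$ and $E\in[E_-,E_+]$,*

$$2\int r^{[1]}(E,y)\rho(y)\,dy=-|m(E)|^2. \tag{5}$$

*Proof.* We use Biane's parametrization [15]. Write $E+m(E)=x+i\sqrt y$ and $\Lambda_j=(x-e_j)^2+y$. Pastur's equation becomes

$$\frac1D\sum_j\frac1{\Lambda_j}=1,\qquad E=x+\frac1D\sum_j\frac{x-e_j}{\Lambda_j},$$

and the support is the closure of the image of $\{x:y(x)>0\}$.

By (R) and compactness, $y\ge c$ on a fixed neighborhood of $[\min e_j,\max e_j]$. Outside it, $y$ decreases monotonically to zero on each side. Hence all $\Lambda_j$ lie between $c$ and $C$. With $I_k=D^{-1}\sum_j(x-e_j)^k\Lambda_j^{-2}$, implicit differentiation gives

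$$y'=-2I_1/I_0,\qquad E'=2yI_0+2I_1^2/I_0. \tag{6}$$

Outside that neighborhood $|I_1|\ge c$. Thus $E'\ge c$ throughout, and $y$ has simple zeros at the ends. The regularity claims follow, since $\pi^2\rho^2=y$, $r=x-E$ and $v=1/\Lambda_1$.

The dispersion relation for $m^2$ is $r^2-\pi^2\rho^2=\mathrm{p.v.}\!\int 2r(y)\rho(y)(y-E)^{-1}dy$. Subtracting $2r^2$ gives Eq. (5). ∎

From now on, $r$ and $v$ denote smooth extensions to the real line with the same bounds.

We write $A\prec B$, or $A=O_\prec(B)$, if $\Pr(|A|>D^\epsilon B)\le D^{-K}$ for all $\epsilon,K>0$ and large $D$. Every quantity that we average has moments bounded by powers of $D$, so the exceptional events do not affect averages. We use three published results.

**(i) Rigidity and delocalization** [16, Sec. 3]. All levels lie within $O_\prec(D^{-2/3})$ of $[E_-,E_+]$, and $\max_\alpha C_\alpha^2\prec1/D$. The counting error $\mathcal R(E)=\#\{E_\alpha\le E\}-D\int_{-\infty}^E\rho$ obeys $\sup|\mathcal R|\prec1$. Consequently, for all $f$ simultaneously,

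$$\sum_\alpha f(E_\alpha)-D\int f\rho\prec\|f\|_{BV}. \tag{7}$$

The norm is the supremum plus the total variation on a fixed interval $J$ whose interior contains the support. By interlacing, Eq. (7) also holds when one row and column of $H$ are deleted.

**(ii) Bulk universality** [16, Thm. 2.5]. At any bulk energy, the unfolded two-point function, averaged over a window of width $D^{-1/2}$, converges weakly to the GOE function $1-Y_2$.

**(iii) Level counting** [17, Thms. 1, 2]. The number $n$ of levels in any interval $I$ obeys $\mathbb En\le CD|I|$ and $\mathbb E\,n(n-1)\le(CD|I|)^2$.

### B. Disordered spin-1/2 model

The chain studied in Ref. [3] is

$$H_{\rm spin}=\sum_{k=1}^L\big(h_kS_k^z+\mathbf S_k\cdot\mathbf S_{k+1}\big), \tag{8}$$

with $h_k$ uniform in $[-h,h]$ and zero total magnetization. The initial states are configurations of the $S_k^z$. In Sec. V we take $H_0=H_{\rm spin}$ in Eq. (3), without assuming (R).

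## III. Generalized survival probability

Following Ref. [3], we define, for $q>0$,

$$\rho_q(E)=\frac{\sum_\alpha|C_\alpha|^q\delta(E-E_\alpha)}{\sum_\alpha|C_\alpha|^q},\qquad SP_q(t)=\Big|\int\rho_q(E)e^{-iEt}dE\Big|^2, \tag{9}$$

and $\sigma_q^2$ is the variance of $\rho_q$.

### A. Components of the initial state

Give the eigenstates independent random signs. Set $X_\alpha=RC_\alpha$, where $R\approx\sqrt D$ is an independent $\chi$ variable with $D$ degrees of freedom. Replacing $C_\alpha$ by $X_\alpha$ leaves Eq. (9) unchanged. Let $\mathsf P$ be the law of the vector $X$ conditional on the entire spectrum. Let $\mathsf Q$ be the law of independent centered Gaussians with variances $v(E_\alpha)$.

**Theorem 1.** *Under (R), the relative entropy $\mathcal S=\int\ln(d\mathsf P/d\mathsf Q)\,d\mathsf P$ satisfies $\mathcal S\prec1$.*

For comparison, a fixed relative error in the variances would cost an entropy of order $D$.

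By orthogonal invariance, we may take $H_0$ diagonal and the initial state equal to the first basis vector. Let $H'$ be $H$ with its first row and column removed. In the next two lemmas, $B$ is either $H$ or $H'$, and $A$ is its deterministic part. We denote the increasing eigenvalues of $B$ by $\mu_k$ and its eigenstates by $|k\rangle$, and we set

$$A_{jk}=\langle j|A|k\rangle,\qquad \bar a_k=\mathbb E(A_{kk}\mid\mu).$$

**Lemma 2.** *For any $A$ and $\lambda$,*

$$\bar a_j-\bar a_k=\frac D{\lambda^2}(\mu_j-\mu_k)\,\mathbb E(A_{jk}^2\mid\mu). \tag{10}$$

*In particular, $\bar a_k$ is nondecreasing in $k$.*

*Proof.* Given $\mu$, the eigenbasis has density proportional to $\exp[(D/2\lambda^2)\sum_k\mu_kA_{kk}]$ with respect to Haar measure. Rotating $|j\rangle$ and $|k\rangle$ in their plane changes $A_{jk}$ at rate $A_{kk}-A_{jj}$. It changes the exponent at rate $(D/\lambda^2)(\mu_j-\mu_k)A_{jk}$. Invariance of Haar measure gives Eq. (10). ∎

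The large-$D$ limit of $\bar a_k$ is known from matrix denoising [18]. For $\lambda=1$ it is $a(\mu_k)$, where $a(E)=E+2r(E)$. We need a sharp error bound, and monotonicity supplies it.

**Lemma 3.** *Under (R), the deviations $\delta_k=\bar a_k-a(\mu_k)$ satisfy $\sum_k\delta_k^2\prec1$.*

*Proof.* For smooth $f$, the Gaussian divergence of the matrix field $f(B)$ is

$$\operatorname{Tr}[f(B)(B-A)]-\frac1D\sum_{j,k}(1+\delta_{jk})f^{[1]}(\mu_j,\mu_k).$$

Calling its conditional mean $\Xi_f$, we have

$$\sum_kf(\mu_k)(\mu_k-\bar a_k)=\frac1D\sum_{j,k}(1+\delta_{jk})f^{[1]}(\mu_j,\mu_k)+\Xi_f. \tag{11}$$

Meyer's dimension-free inequality [19, Sec. 1.5] bounds the $L^p$ norm of a divergence by those of the field and its gradient. For $p\ge2$ it gives

$$\|\Xi_f\|_p^2\le C_p\Big\|\frac1D\sum_k|f(\mu_k)|^2+\frac1{D^2}\sum_{j,k}|f^{[1]}(\mu_j,\mu_k)|^2\Big\|_{p/2}. \tag{12}$$

Let $f$ be a smooth step from 1 to 0, of width $1/D$, located at $x_0$. Put $d(x)=|x-x_0|+1/D$. Then

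$$|f^{[1]}(x,y)|\le\frac C{d(x)+d(y)},\qquad|\partial_xf^{[1]}(x,y)|\le\frac C{d(x)d(y)}.$$

These bounds follow from the difference quotient when $2|x-y|\ge\max\{d(x),d(y)\}$, and from averaging $f'$ between $x$ and $y$ otherwise. They imply $\|f^{[1]}(\cdot,y)\|_{BV}\le C\ln D/d(y)$.

Equation (7) gives $\sum_k1/d(\mu_k)\prec D$. Hence $\Xi_f\prec1$, and the extra diagonal terms in Eq. (11) are $O_\prec(1)$. Applying Eq. (7) in each variable gives

$$\frac1D\sum_{j,k}f^{[1]}(\mu_j,\mu_k)=D\iint f^{[1]}\rho\rho+O_\prec(1)=-2D\int fr\rho+O_\prec(1).$$

By Eq. (7) once more, this equals $-2\sum_kf(\mu_k)r(\mu_k)+O_\prec(1)$. Equation (11) therefore says that $\sum_kf(\mu_k)\delta_k\prec1$.

A union bound makes this simultaneous for $x_0$ on a grid of spacing $1/D$. Each step contains $O_\prec(1)$ levels, and the $\delta_k$ are bounded on the event that the spectrum lies in $J$. Thus all partial sums obey $\max_l|\sum_{k\le l}\delta_k|\prec1$. By Lemmas 1 and 2, the sequence $\delta_k$ has total variation at most $C$ on the same event. Summation by parts gives

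$$\sum_k\delta_k^2\le\max_l\Big|\sum_{k\le l}\delta_k\Big|\Big(\max_k|\delta_k|+\sum_k|\delta_{k+1}-\delta_k|\Big)\prec1.\qquad∎$$

*Proof of Theorem 1.* We compute the gradient of the density of the unit vector $\mathbf C=(C_\alpha)$, and then use a logarithmic Sobolev inequality. Take $B=H'$, and let $\mathsf E=\operatorname{diag}(E_\alpha)$.

In the eigenbasis of $H$, we have $H_{11}=\mathbf C^T\mathsf E\mathbf C$, and $H'$ is the compression of $\mathsf E$ to $\mathbf C^\perp$. The rest of the first column of $H$ is $\xi=(\mathsf E-H_{11})\mathbf C$. Integrating over the rotations that fix the initial state gives the conditional density of $\mathbf C$ on the sphere:

$$\mathsf p(\mathbf C)\propto e^{De_1H_{11}/2}\int_{O(D-1)}e^{(D/2)\operatorname{Tr}AOH'O^T}dO.$$

The gradient in $H'$ of the logarithm of this integral is $(D/2)\bar A$, where $\bar A=\sum_k\bar a_k|k\rangle\langle k|$. Off-diagonal terms vanish by symmetry under sign changes of the $|k\rangle$.

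Move $\mathbf C$ in a direction $\zeta\perp\mathbf C$ by the rotation generated by $\zeta\mathbf C^T-\mathbf C\zeta^T$. In the rotating frame, $H_{11}$ changes at rate $2\zeta\cdot\xi$ and $H'$ at rate $-\xi\zeta^T-\zeta\xi^T$. Therefore

$$\nabla\ln\mathsf p=D(e_1-\bar A)\xi. \tag{13}$$

In the full ensemble, the numbers $\xi_k=\langle k|\xi\rangle$ are independent Gaussians of variance $1/D$, independent of $H'$. By Lemma 3,

$$|(\bar A-a(H'))\xi|^2=\sum_k\delta_k^2\xi_k^2\prec1/D.$$

The eigenvalue equation for $H$ gives

$$\langle k|\alpha\rangle=\frac{C_\alpha\xi_k}{E_\alpha-\mu_k},\qquad\sum_k\frac{\xi_k^2}{E_\alpha-\mu_k}=E_\alpha-H_{11}.$$

The $\alpha$ component of $(e_1-a(H'))\xi$ is thus

$$C_\alpha\Big\{(e_1-a(E_\alpha))(E_\alpha-H_{11})+\sum_k\xi_k^2\,a^{[1]}(E_\alpha,\mu_k)\Big\}. \tag{14}$$

Here $H_{11}=e_1+O_\prec(D^{-1/2})$. Bernstein's inequality on a grid of values $E\in J$, together with Eq. (7), gives uniformly in $E$

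$$\sum_k\xi_k^2a^{[1]}(E,\mu_k)=\int a^{[1]}(E,y)\rho(y)dy+O_\prec(D^{-1/2}).$$

On the support, this integral equals $1-|m(E)|^2$ by Eq. (5). Moreover,

$$(e_1-E-2r)(E-e_1)+1-|m|^2=1-|E-e_1+m|^2=1-1/v(E).$$

Levels outside the support add an error $O_\prec(D^{-2/3})$ to the braces in Eq. (14). We conclude that

$$(\nabla\ln\mathsf p)_\alpha=D\Big(1-\frac1{v(E_\alpha)}\Big)C_\alpha+\mathcal E_\alpha,\qquad|\mathcal E|\prec\sqrt D.$$

The density of $X$ is $\mathsf p(X/|X|)$ times the standard Gaussian density. Hence

$$\partial_\alpha\ln\frac{d\mathsf P}{d\mathsf Q}=\Big(\frac D{R^2}-1\Big)\Big(1-\frac1{v(E_\alpha)}\Big)X_\alpha+\frac{\mathcal E_\alpha}R.$$

This vector has norm $O_\prec(1)$, because $R^2=D+O_\prec(\sqrt D)$. The Gaussian logarithmic Sobolev inequality [20] states that

$$\mathcal S\le\tfrac12\max v\int\Big|\nabla\ln\frac{d\mathsf P}{d\mathsf Q}\Big|^2d\mathsf P.$$

By Jensen's inequality, each moment of $\mathcal S$ is $O(D^\epsilon)$ for every $\epsilon>0$. This proves the theorem. ∎

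### B. Generalized LDoS

Fix a small $\epsilon>0$ and put $w_\alpha=\min(|X_\alpha|^q,D^\epsilon)$. Except with superpolynomially small probability, no weight is truncated and $\sum_\alpha w_\alpha\ge D^{1-\epsilon}$. Both facts follow from $\max|X_\alpha|\prec1$ and $\sum X_\alpha^2\approx D$.

Let $G(w)$ be convex and Lipschitz, and denote $\mathsf Q$ averages by a bar. Talagrand's concentration inequality for bounded independent variables [20] gives

$$\overline{\exp\big[c(G-\overline G)^2/(D^\epsilon\|G\|_{\rm Lip})^2\big]}\le2.$$

The entropy inequality $\int f\,d\mathsf P\le\mathcal S+\ln\overline{e^f}$ then yields

$$\int(G-\overline G)^2d\mathsf P\le CD^{2\epsilon}\|G\|_{\rm Lip}^2(1+\mathcal S). \tag{15}$$

Under $\mathsf Q$, the mean of $|X_\alpha|^q$ is $\kappa_qv(E_\alpha)^{q/2}$, where $\kappa_q=2^{q/2}\Gamma(\frac{q+1}2)/\sqrt\pi$. Note that $K_q=\kappa_{2q}/\kappa_q^2>1$. Apply Eqs. (15) and (7) to $G=\sum_\alpha f(E_\alpha)w_\alpha$, with $f$ bounded and Lipschitz. We find that $\int f\rho_q-\int f\varrho_q\to0$ in probability, where

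$$\varrho_q(E)=\frac{\rho(E)v(E)^{q/2}}{Z_q},\qquad Z_q=\int\rho\,v^{q/2}dE. \tag{16}$$

In particular, $\sigma_q^2$ is asymptotically the variance of $\varrho_q$.

**Corollary.** *Let $\nu$ be symmetric and not a point mass, and let $e_1\to0$. Then the limiting width $\sigma_q$ decreases strictly with $q$.*

*Proof.* In the limit, Eq. (6) gives

$$\frac{d(1/v)}{dx}=2x+y'=\frac2{I_0}\int\frac{e\,d\nu(e)}{[(x-e)^2+y]^2}.$$

Pairing $e$ with $-e$ shows that this is positive for $x>0$. So $v$ decreases strictly with $|E|$. It follows that $d\sigma_q^2/dq=\frac12\operatorname{Cov}_{\varrho_q}(E^2,\ln v)<0$. ∎

## IV. Evolution of the generalized survival probability under the deformed GOE model: Analytical expression

Fix a smooth probability density $\varphi$ with compact support in $(0,\infty)$, for example an arbitrarily narrow bump around 1. Define the running average and the smooth amplitude by

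$$[f]_T=\int\varphi(s)f(sT)\,ds,\qquad\Phi_q(t)=\int\varrho_q(E)e^{-iEt}dE.$$

The two-level form factor [21] is $b_2(k)=\int Y_2(y)e^{2\pi iky}dy$. It equals $1-2k+k\ln(1+2k)$ for $0\le k\le1$, and $k\ln\frac{2k+1}{2k-1}-1$ for $k\ge1$.

**Theorem 2.** *Assume (R) and fix $q>0$. As $D\to\infty$, uniformly in $T>0$,*

$$[\mathbb E\,SP_q]_T=(1+o(1))\left[|\Phi_q(t)|^2+\frac1{DZ_q^2}\int\rho(E)v(E)^q\Big\{K_q-b_2\Big(\frac t{2\pi D\rho(E)}\Big)\Big\}dE\right]_T. \tag{17}$$

*Proof. Step 1: size of the right-hand side.* By Lemma 1, the square-root edges give

$$\Phi_q(t)=t^{-3/2}\big(c_-e^{-iE_-t}+c_+e^{-iE_+t}\big)+O(t^{-5/2}),$$

with $|c_\pm|$ between $c$ and $C$. Thus $[|\Phi_q|^2]_T\asymp(1+T)^{-3}$ for large $T$. For bounded $T$, the same follows by compactness, since each subsequential limit of $\Phi_q$ is entire and equals 1 at zero. Since $0\le b_2\le1<K_q$, the right-hand side of Eq. (17) is of order

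$$M=(1+T)^{-3}+D^{-1}.$$

*Step 2: averaging over the components.* Define the seminorm

$$F(w)=\Big[\Big|\sum_\alpha w_\alpha e^{-iE_\alpha t}\Big|^2\Big]_T^{1/2}.$$

Its square is a quadratic form with entries $\operatorname{Re}\hat\varphi(T(E_\alpha-E_\beta))$, where $\hat\varphi(k)=\int\varphi(s)e^{-iks}ds$. Bounding the row sums with Eq. (7) gives

$$\|F\|_{\rm Lip}^2\prec\ell^2,\qquad\ell^2=1+D/(1+T).$$

Let $N=\sum_\alpha w_\alpha$, so that $\|N\|_{\rm Lip}=\sqrt D$ and $\overline N=\kappa_qDZ_q+O_\prec(1)$. When no weight is truncated, $[SP_q]_T^{1/2}=F/N$, and

$$\frac FN-\frac{\overline F}{\overline N}=\frac{F-\overline F}N+\frac{\overline F}{\overline N}\,\frac{\overline N-N}N.$$

We bound both terms using Eq. (15), Theorem 1 and $N\ge D^{1-\epsilon}$. Concentration under $\mathsf Q$ also gives $\overline F=(\overline{F^2})^{1/2}+O_\prec(D^{\epsilon}\ell)$. With $u=v^{q/2}$, independence under $\mathsf Q$ gives

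$$\overline{F^2}=\kappa_q^2F(u)^2+(\kappa_{2q}-\kappa_q^2)\sum_\alpha u(E_\alpha)^2,$$

up to a superpolynomially small truncation error. Here $F(u)$ means $F$ evaluated at $w_\alpha=u(E_\alpha)$. Taking $L^2$ norms over the spectrum, we obtain

$$[\mathbb E\,SP_q]_T^{1/2}=\big(1+O(D^{-1/2+C\epsilon})\big)\frac{\sqrt{\mathbb EF(u)^2+(K_q-1)DZ_{2q}}}{DZ_q}+O\Big(\frac{D^{C\epsilon}\ell}D\Big). \tag{18}$$

The inequality of weighted means gives $\ell^2/D^2\le CD^{-1/3}M$. The last error is therefore $o(\sqrt M)$ for small $\epsilon$. It remains to prove that

$$\mathbb EF(u)^2=D^2Z_q^2[|\Phi_q|^2]_T+D\Big[\int\rho v^q\Big\{1-b_2\Big(\frac t{2\pi D\rho}\Big)\Big\}dE\Big]_T+o(D^2M). \tag{19}$$

By passing to subsequences, it suffices to treat the three regimes below.

Put $\varsigma=\sum_\alpha\delta_{E_\alpha}-D\rho$ and $Y(t)=\int u\,e^{-iEt}d\varsigma$, so that $F(u)^2=[|DZ_q\Phi_q+Y|^2]_T$. When $T=o(D)$, the second term of Eq. (19) is $o(D)$. In that case, by the Cauchy–Schwarz inequality, we only need $\mathbb E[|Y|^2]_T=o(D)$.

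*Step 3: $T\le D^{0.9}$.* Integration by parts gives $Y(t)=-\int\mathcal R\,(u'-itu)e^{-iEt}dE$. By (i), and by Plancherel's theorem when $T\ge1$, we have $[|Y|^2]_T\prec1+T$. This is sufficient.

*Step 4: $D^{0.9}\le T=o(D)$.* Near the Heisenberg time we cannot afford the factor $D^\epsilon$ in (i). We remove it with a loop equation, as was done for log-gases in Ref. [22]. For $x\in[E_-,E_+]$, set

$$\theta=T/D,\qquad\eta=1/T,\qquad z=x+i\eta,\qquad g=\frac1D\sum_\alpha\frac1{E_\alpha-z}.$$

Dividing the axis into intervals of length $\eta$ and using (iii) gives $\mathbb E(\operatorname{Im}g)^2\le C$. This bound holds for every real $x$.

Use Eq. (11) with $B=H$ and $f(E)=(E-z)^{-1}$, for which $f^{[1]}(E,E')=-f(E)f(E')$. We have $E_\alpha-\bar a_\alpha=-2r(E_\alpha)-\delta_\alpha$. By Eqs. (5) and (7),

$$\frac2D\sum_\alpha\frac{r(E_\alpha)}{E_\alpha-z}=2r(x)g-|m(x)|^2+O_\prec(\eta).$$

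Writing $m=m(x)$, we arrive at

$$(g-m)(g-m^*)=\frac1D\sum_\alpha\frac{\delta_\alpha}{E_\alpha-z}-\frac1{D^2}\sum_\alpha\frac1{(E_\alpha-z)^2}+\frac{\Xi_f}D+O_\prec(\eta). \tag{20}$$

Since $\sum_\alpha|f(E_\alpha)|^2=D\operatorname{Im}g/\eta$, the second and third terms have mean square $O(\theta^2)$, the latter by Eq. (12). The squared $L^2(dx)$ norm of the first term is at most

$$\frac{2\pi}{D^2}\sum_{\alpha,\beta}\frac{|\delta_\alpha\delta_\beta|}{|E_\alpha-E_\beta+2i\eta|}\prec\frac1D,$$

by Lemma 3 and the row-sum bound from Eq. (7). As $\theta\ge D^{-0.1}$,

$$\mathbb E\int_{E_-}^{E_+}|g-m|^2|g-m^*|^2dx\le C\theta^2.$$

Now use $|g-m^*|\ge\max(|g-m|,\pi\rho)$. The region $\rho\ge\theta^{1/4}$ contributes $O(\theta^{3/2})$ to $\mathbb E\int|g-m|^2dx$. The remaining region has length $O(\theta^{1/2})$, so it contributes $O(\theta^{5/4})$ by Cauchy–Schwarz. Thus

$$\mathbb E\int_{E_-}^{E_+}|g-m|^2dx=O(\theta^{5/4}). \tag{21}$$

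Let $P_\eta$ be the normalized Lorentzian of half-width $\eta$. The function $\psi=P_\eta*(u\varsigma)$ has Fourier transform $e^{-\eta|t|}Y(t)$, so $[|Y|^2]_T\le C\|\psi\|_2^2/T$. We estimate $\psi$ in three regions.

- On the support, $P_\eta(x-y)(u(y)-u(x))$ has $BV$ norm $O(1)$ in $y$, and $|P_\eta*\rho-\rho|\le C\sqrt\eta$. Hence $\psi=(Du/\pi)\operatorname{Im}(g-m)+O_\prec(D\sqrt\eta)$. By Eq. (21), this region contributes $O(D^2\theta^{5/4})$ to $\mathbb E\|\psi\|_2^2$.
- Outside the support but within $D^{-1/2}$ of it, $|\psi|\le CD(1+\operatorname{Im}g)$. This contributes $O(D^{3/2})$.
- At a distance $d\ge D^{-1/2}$, (i) gives $|\psi|\le CD\eta/d^2$. This contributes $O(D^{7/2}\eta^2)=O(D^{1.7})$.

All three contributions are $o(D^2\theta)$. Therefore $\mathbb E[|Y|^2]_T=o(D)$.

*Step 5: $T/D\to\tau\in(0,\infty]$.* The first term of Eq. (19) is now $o(D)$. We expand

$$F(u)^2=\sum_\alpha u(E_\alpha)^2+\sum_{\alpha\ne\beta}u(E_\alpha)u(E_\beta)\,\hat\varphi(T(E_\alpha-E_\beta)).$$

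The diagonal sum is $DZ_{2q}+O_\prec(1)$. By (iii), the mean number of pairs with $E_\alpha\in I$ and $0<|E_\alpha-E_\beta|\le y$ is at most $CD^2y(|I|+y)$. Since $\hat\varphi$ decays rapidly, the off-diagonal sum has mean $O(D^2/T)$. This settles $\tau=\infty$.

For finite $\tau$, the same bound shows that pairs farther apart than $K/D$ contribute $O(D/K)$, and pairs within $1/K$ of an edge contribute $O(D/K)$. We apply (ii) to the remaining pairs and integrate over energy, with (iii) supplying a dominating bound. Letting $K\to\infty$, the mean off-diagonal sum divided by $D$ becomes

$$\int dE\,\rho v^q\int dy\,\hat\varphi(\tau y/\rho)\,(1-Y_2(y))=-\int dE\,\rho v^q\int ds\,\varphi(s)\,b_2\Big(\frac{s\tau}{2\pi\rho}\Big).$$

The constant term drops out because $\varphi(0)=0$. This proves Eq. (19) and the theorem. ∎

We now draw three consequences.

*Full random matrices.* For $H_0=0$, we have $v=1$, and Eq. (17) reproduces the Bessel decay and the saturation value of Eq. (2). The ramp differs, because Eq. (2) evaluates $b_2$ with the density at the band center. The average over the band, familiar from the spectral form factor [23], makes the initial slope of the ramp larger by a factor $4/\pi$.

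*Correlation hole.* The saturation value is $K_qZ_{2q}/(DZ_q^2)$, which depends on $H_0$, $\lambda$ and the initial state. For $D^{1/3}\ll T\ll D$, however,

$$\frac{[\mathbb E\,SP_q]_T}{\text{saturation value}}\longrightarrow1-\frac1{K_q}. \tag{22}$$

The relative depth of the hole is thus universal for every $q$. At $q=2$ the ratio is $2/3$.

*Power-law decay.* Let $\nu$ be a semicircle of unit variance and let $e_1\to0$. Then the limiting $\rho$ is a semicircle of variance $1+\lambda^2$, and Eqs. (4) and (16) give

$$\varrho_q(E)\propto\frac{\sqrt{4(1+\lambda^2)-E^2}}{(E^2+\lambda^4)^{q/2}}.$$

Take $\lambda\to0$ after $D\to\infty$. For $0<q<1$, this density converges in $L^1$ to a multiple of $\sqrt{4-E^2}\,|E|^{-q}$. Its Fourier transform decays as $t^{q-1}$, so the limiting $SP_q$ has exponent

$$\gamma_q=2(1-q). \tag{23}$$

## V. Generalized LDoS of the weakly perturbed spin model

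Lemma 2 requires no regularity, and it gives a result for any Hamiltonian. Let $C_\alpha^{(j)}$ be the components of the $j$-th vector of any fixed orthonormal basis. Divide the energy axis into intervals $I$ of length $\Delta$, containing $n_I$ levels each. The histograms of the density of states and of the LDoS are

$$p_I=n_I/D,\qquad P_{jI}=\sum_{E_\alpha\in I}|C_\alpha^{(j)}|^2.$$

**Theorem 3.** *For every $H_0$, $\lambda>0$, $D$, $\Delta>0$ and $0<q\le2$,*

$$\frac1D\sum_j\mathbb E\sum_I\Big|D^{q/2-1}\sum_{E_\alpha\in I}|C_\alpha^{(j)}|^q-\kappa_q\,p_I^{1-q/2}P_{jI}^{q/2}\Big|\le C_q\,\vartheta^{\min(q,1)/2}, \tag{24}$$

*where*

$$\vartheta=\frac{\Delta\|H_0\|}{\lambda^2}+\frac{\|H_0\|+\lambda+\Delta}{\Delta D}.$$

*Proof.* The left side is at most 2, so assume $\vartheta\le1$. Condition on the spectrum and on the spectral projectors of all intervals, which fixes the $P_{jI}$. Let $y_{jI}$ be the unit vector $(C_\alpha^{(j)})_{E_\alpha\in I}/\sqrt{P_{jI}}$. Completeness of the basis gives $\sum_jP_{jI}\,y_{jI}y_{jI}^T=\mathbb 1$.

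Let $\mathsf E_I$ and $A_I$ be the blocks of $H$ and $H_0$ in the eigenbasis within $I$. That basis has density proportional to $\exp[(D/2\lambda^2)\operatorname{Tr}A_I\mathsf E_I]$ with respect to Haar measure. Differentiating along the rotations used for Eq. (13) shows that the logarithmic gradient of the density of $y_{jI}$ is

$$\frac D{\lambda^2}\,\mathbb E\big((\mathsf E_IA_I-A_I\mathsf E_I)\,y_{jI}\mid y_{jI}\big).$$

Let $\mathcal I_{jI}$ be its conditional mean square. Jensen's inequality, completeness and Eq. (10) give

$$\mathbb E\Big(\sum_jP_{jI}\mathcal I_{jI}\,\Big|\,\mathsf E\Big)\le\frac D{\lambda^2}\sum_{E_\alpha,E_\beta\in I}(E_\alpha-E_\beta)(\bar a_\alpha-\bar a_\beta)\le\frac D{\lambda^2}\,n_I^2\,\Delta\,\operatorname{osc}_I\bar a. \tag{25}$$

Here $\operatorname{osc}_I\bar a$ is the range of the $\bar a_\alpha$ within $I$. By monotonicity, these ranges sum to at most $2\|H_0\|$.

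For $n_I\ge3$, multiply $y_{jI}$ by an independent $\chi$ variable with $n_I$ degrees of freedom. The resulting vector has Fisher information $\mathcal I_{jI}/(n_I-2)$ relative to the standard Gaussian. The logarithmic Sobolev and Talagrand transport inequalities [20] bound the squared Wasserstein distance by this quantity. We can therefore couple $y_{jI}$ to a standard Gaussian vector $\gamma$ so that, conditionally,

$$\mathbb E|\sqrt{n_I}\,y_{jI}-\gamma|^2\le C(1+\mathcal I_{jI}/n_I).$$

For $n_I\le2$, this is immediate.

Put $U_\alpha=\sqrt D\,C_\alpha^{(j)}$ and $V_\alpha=\sqrt{P_{jI}/p_I}\,\gamma_\alpha$ for $E_\alpha\in I$. The number $\mathcal M$ of occupied intervals obeys $\mathbb E\mathcal M\le C(\|H_0\|+\lambda+\Delta)/\Delta$. Using Eq. (25) and $\sum_jP_{jI}=n_I$, we obtain

$$\frac1D\sum_j\mathbb E\,\frac1D\sum_\alpha|U_\alpha-V_\alpha|^2\le C\Big(\frac{\Delta\|H_0\|}{\lambda^2}+\frac{\mathbb E\mathcal M}D\Big)\le C\vartheta.$$

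Both $U$ and $V$ have mean square one per component. By Hölder's inequality, replacing $|U_\alpha|^q$ by $|V_\alpha|^q$ in Eq. (24) costs at most $C_q\vartheta^{\min(q,1)/2}$.

Finally, $D^{-1}\sum_{E_\alpha\in I}|V_\alpha|^q$ has conditional mean $\kappa_qp_I^{1-q/2}P_{jI}^{q/2}$. Its standard deviation is at most $C_q(p_I+P_{jI})/\sqrt{n_I}$. Averaging over $j$ and summing over $I$ gives at most $C_q\sqrt{\mathcal M/D}$, which completes the proof. ∎

With $\Delta=\lambda/\sqrt D$, the error vanishes at large $D$ whenever $\lambda\gg\|H_0\|/\sqrt D$. For the chain in Eq. (8), the perturbation can therefore be exponentially small in $L$. For most initial configurations, the generalized LDoS is then proportional to $p_I^{1-q/2}P_{jI}^{q/2}$, provided the sum of these weights is large compared with the error.

Suppose, in addition, that the two histograms are close in $\ell^1$ to Gaussians of variances $\sigma_{\rm DOS}^2$ and $\sigma^2$. The numerics of Ref. [3] suggest this in the chaotic regime, but we do not prove it. The generalized LDoS is then close to a Gaussian with

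$$\frac1{\sigma_q^2}=\frac{1-q/2}{\sigma_{\rm DOS}^2}+\frac{q/2}{\sigma^2}. \tag{26}$$

To leading order in $L$, the trace of $H_{\rm spin}^2$ gives $\sigma_{\rm DOS}^2=L(3/16+h^2/12)$. A typical configuration has $L/2$ antiparallel bonds, which gives $\sigma^2=L/8$. Under the Gaussian assumption, we thus obtain a formula with no fitted parameter for the ratio plotted in Fig. 3(b) of Ref. [3]:

$$\frac{\sigma_q}{\sigma_{\rm DOS}}=\Big[1+q\Big(\frac14+\frac{h^2}3\Big)\Big]^{-1/2},\qquad0<q\le2. \tag{27}$$

## VI. Discussion

We extended the analytical expression for the generalized survival probability from full random matrices to all regular deformations of the GOE, with a proof covering the initial decay, the correlation hole, the ramp and the saturation. The independence of components that such formulas usually postulate holds here up to $D^\epsilon$ units of entropy.

These results sharpen the use of $SP_q$ as a probe of eigenstates. The Corollary and Eq. (23) show that both $\sigma_q$ and $\gamma_q$ can decrease with $q$ when the components are essentially independent Gaussians under a smooth envelope. That dependence alone therefore does not establish correlations or multifractality. Departures from the interpolation law (24), or from the depth (22), are more specific tests.

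Our results have two main limitations. Equation (17) is proved for running averages of arbitrarily small fixed relative width, and not at each individual time. All three theorems also require a GOE term, so they do not establish chaos for the spin chain at $\lambda=0$.
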